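\documentclass[11pt, leqno, a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pf}{\par\noindent\textbf{Proof.~}}

\begin{document}

\title[Short proofs of eigenvalue estimates]{Short proofs of eigenvalue estimates for minimal hypersurfaces and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent This paper gives short proofs of the spectral estimates of
B\'erard, Castillon and Cavalcante. Their upper bound on the bottom of
the spectrum of a stable surface is reduced to the second variation of
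one geodesic, and their hypothesis of infinite volume is removed. Their
volume growth estimate is proved without the structure theory of the cut
locus. From their lower bound in $\HH^m\times\R$, we deduce that finite
total extrinsic curvature implies finite index in dimension $2$, without
any pointwise curvature estimate.
\end{abstract}

\section{Introduction}

In this paper we reprove, at full strength, the three results announced
in the abstract of \cite{BCC}. The first is a lower bound on the spectrum
of a minimal hypersurface in $\HH^m\times\R$. The second is the
finiteness of the index of a complete minimal surface in $\HH^2\times\R$
with $\int|A|^2<\infty$. The third bounds the bottom of the spectrum and
the volume growth of a surface on which $\Delta+a+bK$ has finite index,
where $a\ge0$ and $b>1/4$. No statement of \cite{BCC} is used in the
proofs.
\medskip

Throughout, manifolds are connected and without boundary, $\Delta$ is the
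non-negative Laplacian, and $\lambda_\sigma\le\lambda_e$ are the infima
of its spectrum and of its essential spectrum. On a surface, $K$ is the
Gaussian curvature, $r$ the distance to a fixed point $x_0$, and $V(t)$
the area of the ball $B(t)=\{r<t\}$. For a hypersurface in
$\HH^m\times\R$, $A$ is the second fundamental form and $v$ the vertical
component of the unit normal $\nu$.
\medskip

In Section~\ref{s-hr}, we obtain the lower bounds (Corollary~\ref{C-low})
by completing one square. The proof in \cite{BCC} is already short, and
here we only condense it. In Section~\ref{s-ind}, we prove the finiteness
of the index (Proposition~\ref{P-ind}). The original proof relies on the
uniform decay of $A$, which B\'erard and Sa Earp \cite{BS} established by
De Giorgi--Moser--Nash iteration. We observe that $A\in L^4$ is enough,
and this needs no iteration.
\medskip

In Section~\ref{s-stab}, we prove that $\lambda_e\le a/(4b-1)$
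(Proposition~\ref{P-up}). The proof in \cite{BCC} follows
Colding--Minicozzi \cite{CM} and Castillon \cite{Cas}, and rests on the
analysis of geodesic circles across the cut locus by Fiala, Hartman and
Shiohama--Tanaka \cite{Fia,Har,ST}. For stable minimal surfaces,
Munteanu, Sung and Wang \cite{MSW} later gave a proof based on the
Green's function. Our proof uses neither tool. If the bound fails, a
convex combination of two operators contradicts a known Bonnet--Myers
type estimate, whose short proof we include. We have not seen this
reduction elsewhere.
\medskip

The volume estimate (Proposition~\ref{P-vol}) keeps the test function of
\cite{BCC} and uses an integrated form of Fiala's inequality. That
inequality is usually derived from \cite{Fia,Har,ST}, as in
\cite{Cas,BC}, or used on balls which avoid the cut locus, as in
\cite{RSV}. We prove it directly by mollifying $r$.
\medskip

Section~\ref{s-pc} contains the two lemmas needed in
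Section~\ref{s-stab}. The first serves only for the spectrum, and the
second only for the volume.

\section{Preliminary lemmas}\label{s-pc}

In this section, $(M,g)$ is a complete non-compact surface. An operator
is non-negative in an open set $U$ if its quadratic form is non-negative
on $C_0^\infty(U)$, or equivalently on Lipschitz functions with compact
support in $U$.

The first lemma is known, see \cite[Theorem 2.8]{MPR} and \cite{ER}. The
method goes back to Schoen--Yau \cite{SY} and Fischer-Colbrie \cite{FC};
see \cite{HW} for higher dimensions.

\begin{lemma}\label{L-myers}
Let $\beta>1/4$ and $\varepsilon>0$. If $\Delta+\beta(K-\varepsilon)$ is
non-negative in a neighborhood of a closed ball $\overline B(x,R)$, then
$\varepsilon R^2\le\frac{4\beta}{4\beta-1}\,\pi^2$.
\end{lemma}

\pf Let $e^{\beta w}$ be a positive first Dirichlet eigenfunction of the
operator, on a smooth domain slightly larger than the ball. Its
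eigenvalue is non-negative, so
\[
K+\Delta w\ge\varepsilon+\beta|dw|^2 .
\]
The metric $e^{2w}g$ has curvature $e^{-2w}(K+\Delta w)$. Take a shortest
curve for this metric from $x$ to the sphere of radius $R$, and
parametrize it by $g$-arclength $s\in[0,\ell]$, so that $\ell\ge R$. It
is a minimizing geodesic of $e^{2w}g$, and the second variation formula
gives
\[
\int_0^\ell e^{-w}\big(h'^2-(K+\Delta w)h^2\big)\,ds\ge0
\quad\text{whenever } h(0)=h(\ell)=0 .
\]
Take $h=e^{w/2}\varphi$ with $\varphi=\sin(\pi s/\ell)$. Since
$|dw|\ge|w'|$,
\[
\varepsilon\int_0^\ell\varphi^2
\le\int_0^\ell\Big(\varphi'^2+\varphi'\,w'\varphi
-\big(\beta-\tfrac14\big)(w'\varphi)^2\Big)
\le\frac{4\beta}{4\beta-1}\int_0^\ell\varphi'^2 ,
\]
where we maximized the integrand with respect to $w'\varphi$. Finally,
$\int\varphi'^2=(\pi/\ell)^2\int\varphi^2$. \qed
\medskip

The inequality in the second lemma is also known \cite{Cas,BC}; only its
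proof differs. Smoothing distance functions is a classical device, see
Greene--Wu \cite{GW}, and Petrunin \cite{Pet} for its use in bounding
curvature integrals.

\begin{lemma}\label{L-fiala}
Let $\psi$ be a non-increasing $C^2$ function on $[0,\infty)$ which
vanishes on $[R,\infty)$. Then
\[
\int_M\big(K\psi(r)+\psi''(r)\big)\le2\pi\psi(0).
\]
\end{lemma}

\pf We may assume that $\psi$ is constant near $0$. Indeed, cutting off
$\psi'$ in $[0,\delta]$ changes $\psi$ by $O(\delta)$ and $\psi''$ by
$O(1/\delta)$, on a ball of area $O(\delta^2)$.

Let $Z$ be the union of $\{x_0\}$ and its cut locus. We use the following
standard facts \cite[Chapter III]{Sak}, \cite[Proposition 3.4]{MM}. The
set $Z$ is closed and has measure zero. Outside $Z$, the function $r$ is
smooth, $|dr|=1$ and $\Hess r(\nabla r,\nabla r)=0$. The minimizing
segment from $x_0$ to a point outside $Z$ meets $Z$ only at $x_0$. Away
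from $x_0$, the distributional Hessian of $r$ in any chart is locally
bounded above.

Mollify $r$ in finitely many charts and glue with a fixed partition of
unity. This gives smooth, uniformly Lipschitz functions $\rho_j$ on
$B=B(R+1)$, which tend to $r$ uniformly on $B$ and in
$C^2_{\rm loc}(B\setminus Z)$. For large $j$, the support of
$\psi'(\rho_j)$ lies in a fixed compact subset of $B\setminus\{x_0\}$,
and there
\begin{equation}\label{E-hess}
\Hess\rho_j\le Cg
\end{equation}
with $C>0$ independent of $j$. Indeed, convolution preserves upper bounds
on coordinate Hessians, and the remaining terms involve at most first
derivatives of $r$.

Write $\rho=\rho_j$, and let $\Omega_t$ be the component of $\{\rho<t\}$
containing $x_0$ (empty if $t\le\rho(x_0)$). Let $E$ be the set of
non-critical points $x$ such that $x\in\partial\Omega_{\rho(x)}$. It is
open, as one sees by taking $\rho$ as a local coordinate. With
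$n=\nabla\rho/|d\rho|$, put
\[
e_j=\Hess\rho(n,n)\ \text{ on }E,\qquad
e_j=\operatorname{tr}\Hess\rho=-\Delta\rho\ \text{ elsewhere}.
\]
For a regular value $t\in\operatorname{supp}\psi'$, the closure of
$\Omega_t$ is a compact connected surface with non-empty boundary
$E\cap\{\rho=t\}$, so its Euler characteristic is at most $1$. The
function $(-\Delta\rho-e_j)/|d\rho|$ is the geodesic curvature on this
boundary, and is zero on the rest of the level set. By the Gauss--Bonnet
formula,
\[
\int_{\Omega_t}K+\int_{\{\rho=t\}}\frac{-\Delta\rho-e_j}{|d\rho|}\le2\pi .
\]
Multiply by $-\psi'(t)\ge0$ and integrate in $t$. Sard's theorem, the
co-area formula and an integration by parts give
\begin{equation}\label{E-gb}
\int_0^R|\psi'(t)|\Big(\int_{\Omega_t}K\Big)dt
+\int_B\psi''(\rho)|d\rho|^2
\le2\pi\psi(0)+\int_B|\psi'(\rho)|\,e_j .
\end{equation}

Let $j\to\infty$. Since $B(t-o(1))\subset\Omega_t\subset B(t+o(1))$ and
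$|d\rho_j|\to1$ almost everywhere, the left-hand side tends to
$\int_M(K\psi(r)+\psi''(r))$, by dominated convergence and Fubini's
theorem. Next, fix $x\in B\setminus Z$. For large $j$, the function
$\rho_j$ is less than $\rho_j(x)$ on the first half of the segment from
$x_0$ to $x$, and has positive derivative along the second half. Hence
$x\in E$, and $e_j(x)\to\Hess r(\nabla r,\nabla r)=0$. As $e_j\le2C$ on
the support of $\psi'(\rho_j)$ by \eqref{E-hess}, Fatou's lemma shows
that the last integral in \eqref{E-gb} has non-positive upper limit. \qed

\section{Minimal hypersurfaces in $\HH^m\times\R$}\label{s-hr}

As in \cite{BCC}, we write the ambient metric as
$e^{2s}(dx_1^2+\dots+dx_{m-1}^2)+ds^2+dt^2$ and use the Busemann function
$s$.

\begin{proposition}\label{P-hardy}
Let $M^m\looparrowright\HH^m\times\R$ be an orientable minimal
hypersurface. For all $c\ge0$ and $f\in C_0^\infty(M)$,
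\[
\int_M|df|^2\ge\int_M\big(c\,(m-2+v^2)-c^2\big)f^2 .
\]
\end{proposition}

\pf The ambient covariant derivative of $\partial_s$ is the orthogonal
projection $P$ onto the $x$-directions. Let $Y=\nabla(s|_M)$ be the
tangential part of $\partial_s$. Then $|Y|\le1$ and, by minimality,
\[
\dv Y=\operatorname{tr}_{TM}P=m-1-|P\nu|^2\ge m-2+v^2 .
\]
The result follows from
\[
0\le\int_M|\nabla f+cfY|^2
=\int_M\big(|df|^2+(c^2|Y|^2-c\dv Y)f^2\big). \qed
\]

Taking $c=\frac12(m-2+\inf_Mv^2)$, and then $c=\frac12(m-1)$, we obtain
Corollary 3.2 and Proposition 4.1 of \cite{BCC}.

\begin{corollary}\label{C-low}
If $M$ is moreover complete, then
$\lambda_\sigma\ge\frac14(m-2+\inf_Mv^2)^2$ and
\[
\Delta+(m-1)(1-v^2)\ \ge\ \Delta+\tfrac{m-1}{2}(1-v^2)\ \ge\
\big(\tfrac{m-1}{2}\big)^2 .
\]
\end{corollary}

\section{Application to the index of minimal surfaces in
$\HH^2\times\R$}\label{s-ind}

The Jacobi operator of a minimal surface
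$M\looparrowright\HH^2\times\R$ is $J=\Delta+1-v^2-|A|^2$. Its index is
the supremum of the dimensions of the subspaces of $C_0^\infty(M)$ on
which its quadratic form is negative definite.

We use two classical inequalities. Since the ambient space is simply
connected and non-positively curved, the Sobolev inequality of
Hoffman--Spruck \cite{HS} gives a constant $S$ such that
\begin{equation}\label{E-sob}
\|\varphi\|_2\le S\,\|d\varphi\|_1
\end{equation}
for all compactly supported Lipschitz functions $\varphi$ on $M$. Since
the ambient space is symmetric, with sectional curvatures in $[-1,0]$,
Simons' inequality \cite[Section 1]{SSY} reads
\begin{equation}\label{E-sim}
\tfrac12\Delta|A|^2+|DA|^2\le|A|^4+4|A|^2 .
\end{equation}

\begin{proposition}\label{P-ind}
A complete orientable minimal surface in $\HH^2\times\R$ with
$\int_M|A|^2<\infty$ has finite index.
\end{proposition}

\pf We first show that $A\in L^4$, by the usual small energy absorption
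argument. Choose $R$ such that $\varepsilon=\int_{M\setminus B(R)}|A|^2$
satisfies $32S^2\varepsilon\le1$. Let $\eta$ be Lipschitz, with compact
support outside $B(R)$, $0\le\eta\le1$ and $|d\eta|\le1$. Put
$I=\int\eta^2|A|^4$. Multiplying \eqref{E-sim} by $\eta^2$, integrating
by parts and using
$2\eta|d\eta||A||DA|\le\frac12\eta^2|DA|^2+2|d\eta|^2|A|^2$, we find
$\int\eta^2|DA|^2\le2I+12\varepsilon$. By \eqref{E-sob} for $\eta|A|^2$
and the Cauchy--Schwarz inequality,
\[
I\le S^2\varepsilon\int_M\big(2\eta|DA|+|d\eta||A|\big)^2
\le S^2\varepsilon\,(16I+98\varepsilon)
\le\tfrac12I+4\varepsilon .
\]
So $I\le8\varepsilon$ for all such $\eta$, and $A\in L^4$ by completeness.

Now let $f\in C_0^\infty(M)$ and $N(f)=\int_M(|df|^2+f^2)$. Inequality
\eqref{E-sob} for $f^2$ gives $\|f\|_4^2\le SN(f)$. Choose a smooth
relatively compact domain $\Omega$ with
$S\|A\|_{L^4(M\setminus\Omega)}^2\le\frac1{10}$, and let
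$C=\sup_\Omega|A|^2$. By Corollary~\ref{C-low} and H\"older's inequality,
\[
\int_M\big(|df|^2+(1-v^2)f^2\big)\ge\tfrac15N(f),\qquad
\int_M|A|^2f^2\le C\int_\Omega f^2+\tfrac1{10}N(f).
\]
Hence $N(f)\le10C\int_\Omega f^2$ on any subspace on which the form of
$J$ is negative definite. Restriction to $\Omega$ is injective on this
subspace. By the min-max principle, its dimension is at most the number
of Neumann eigenvalues of $\Omega$ in $[0,10C]$, which is finite. \qed

\section{Bounds derived from a finite index assumption}\label{s-stab}

Let $(M,g)$ be a complete non-compact surface, and let $L=\Delta+a+bK$
with $a\ge0$ and $b>1/4$. Recall from \cite{FC} that an operator of
finite index is non-negative outside some compact set. Otherwise, its
quadratic form would be negative on infinitely many test functions with
disjoint supports.

\subsection{Intrinsic estimates}

\begin{proposition}\label{P-up}
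If $L$ has finite index, in particular if $L\ge0$, then
\[
\lambda_\sigma\le\lambda_e\le\frac{a}{4b-1}.
\]
\end{proposition}

\pf Suppose that $a/(4b-1)<\lambda<\lambda_e$, and choose $\tau$ with
$a/\lambda<\tau<4b-1$. Both $L$ and $\Delta-\lambda$ have finite index,
so both are non-negative outside a compact set. So is
\[
\frac{L+\tau(\Delta-\lambda)}{1+\tau}=\Delta+\beta(K-\varepsilon),
\qquad\beta=\frac{b}{1+\tau}>\frac14,\quad
\varepsilon=\frac{\tau\lambda-a}{b}>0 .
\]
The complement of a compact set contains closed balls of arbitrarily
large radius, which contradicts Lemma~\ref{L-myers}. \qed
\medskip

\textbf{Remarks.} (i) This contains both assertions of
\cite[Proposition 5.1]{BCC}, where the bound on $\lambda_e$ is obtained
for surfaces of infinite volume. (ii) Equality holds on $\HH^2$ with
$a=b-\frac14$.

\begin{proposition}\label{P-vol}
If $L$ has finite index and $\alpha>\alpha_0=\sqrt{a/(4b-1)}$, then
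\[
\int_0^\infty e^{-2\alpha t}V(t)\,dt<\infty .
\]
Moreover, $\limsup_{t\to\infty}t^{-1}\ln V(t)\le2\alpha_0$.
\end{proposition}

\pf Let $Q$ be the quadratic form of $L$. For $k\ge2$, put
$p=(1-\alpha r/k)_+$ and $f=p^k$. Fix a smooth function $\theta$, equal
to $1$ outside a compact set, and supported in an open set where
$L\ge0$. Then $Q(\theta f)\ge0$. Since $|f|\le1$ and $|df|\le\alpha$, it
follows that $Q(f)\ge-C$, with $C$ independent of $k$.

Write $f^2=\psi(r)$. We have
\[
|df|^2=\alpha^2p^{2k-2},\qquad f^2\le p^{2k-2},\qquad
\psi''(r)=\big(4-\tfrac2k\big)\alpha^2p^{2k-2}.
\]
Bounding $\int Kf^2$ by Lemma~\ref{L-fiala}, we obtain
\[
\Big(\big(4b-1-\tfrac{2b}{k}\big)\alpha^2-a\Big)\int_Mp^{2k-2}
\le2\pi b+C .
\]
As $k\to\infty$, the coefficient has a positive limit and
$p^{2k-2}\to e^{-2\alpha r}$. By Fatou's lemma,
$\int_Me^{-2\alpha r}<\infty$. This integral equals
$2\alpha\int_0^\infty e^{-2\alpha t}V(t)\,dt$, and it is at least
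$e^{-2\alpha t}V(t)$ for every $t$. Both assertions follow. \qed
\medskip

\textbf{Remark.} This is \cite[Proposition 5.3]{BCC}, with an upper limit
in place of the lower limit. For compact $M$ the statement is trivial.

\subsection{Applications to minimal surfaces in $\HH^3$ or
$\HH^2\times\R$}

Let $M$ be a complete orientable minimal surface in one of these spaces.
It is non-compact, because the squared ambient distance to a point is
strictly convex. The Gauss equation gives $K=-1-\frac12|A|^2$ in $\HH^3$
and $K=-v^2-\frac12|A|^2$ in $\HH^2\times\R$. The respective Jacobi
operators are therefore
\[
\Delta+2-|A|^2=\Delta+4+2K,\qquad
\Delta+1-v^2-|A|^2\le\Delta+2+2K .
\]
Propositions~\ref{P-up} and~\ref{P-vol}, with $(a,b)=(4,2)$ or $(2,2)$,
now yield Propositions 5.4 and 5.5 of \cite{BCC}.

\begin{proposition}
Assume that $M$ is stable, or more generally that it has finite index.
Let $\mu=\limsup_{t\to\infty}t^{-1}\ln V(t)$.
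\begin{enumerate}
\item In $\HH^3$, one has $\lambda_\sigma\le\lambda_e\le\frac47$ and
$\mu\le2\sqrt{4/7}$.
\item In $\HH^2\times\R$, one has $\lambda_\sigma\le\lambda_e\le\frac27$
and $\mu\le2\sqrt{2/7}$.
\end{enumerate}
\end{proposition}

\end{document}
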